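\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\tdinv}{\mathsf{tdinv}}
\newcommand{\cdinv}{\mathsf{cdinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\cross}{\mathsf{cr}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\symb}{\mathsf{symb}}
\newcommand{\LRP}{\mathsf{LRP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
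\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Rectangular paths and products of operators]{A rectangular paths theorem for arbitrary products of elliptic Hall operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rectangular paths conjecture of Iraci, Pagaria, Paolini and Vanden Wyngaerd, proved by them for coprime sides and by Qiu and Zhang in general, describes the image of $1$ under a single power sum generator of the elliptic Hall algebra. We extend it to any product of these generators, of any slopes, and we determine the product as an operator on symmetric functions. The formula is a sum over families of rectangular paths with labelled North and South steps, in which paths of different slopes may switch. It is positive when all the slopes agree, and it covers a spanning set of the right half of the algebra.
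\end{abstract}
\maketitle

\section{Introduction}

The \emph{shuffle theorem}, conjectured in \cite{HHLRU} and proved by Carlsson and Mellit \cite{CM}, writes $\nabla e_n$ as a sum over labelled Dyck paths weighted by two statistics, area and dinv. Two of its descendants matter here. The \emph{square paths theorem}, conjectured by Loehr and Warrington \cite{LW1} and proved by Sergel \cite{Ser}, lets the paths cross the diagonal and computes $\nabla\omega p_n$. The \emph{rectangular shuffle theorem}, conjectured in \cite{BGSX} and proved by Mellit \cite{Mel}, replaces the square with a rectangle and $\nabla$ with the action of the elliptic Hall algebra \cite{BS}.

Iraci, Pagaria, Paolini and Vanden Wyngaerd \cite{IPPV} combined the two in their \emph{rectangular paths conjecture}. This algebra has a power sum generator $\bp_{m,n}$ for each rectangle, and the conjecture expresses $\bp_{m,n}\cdot 1$ in terms of all the labelled paths in that rectangle. Their main theorem is the case $\gcd(m,n)=1$. Qiu and Zhang \cite{QZ} recently proved the general case, after correcting a sign.

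These results concern one generator applied to one vector, and there has been progress beyond each restriction. Kim and Oh \cite{KO1,KO2} use tuples of cyclic parking functions to describe the image of $1$ under products of generators of a common positive slope, and prove a conjecture of Wilson \cite{Wil} in this way. For the operators themselves there is a signed expansion in multiplication and skewing operators, due to Ben Dali, Bonzom and Do{\l}\k{e}ga \cite{BBD}, and there are formulas in the Dyck path algebra \cite{DIIP}. To our knowledge, no formula in terms of area and dinv was available for the operator $\bp_{m,n}$, or for products of generators of different slopes.

In this paper we remove both restrictions at once. For any $m_1,\dots,m_\ell>0$ and $n_1,\dots,n_\ell\in\Z$, Theorem~\ref{thm:main} gives a lattice path formula for the operator
\[ \bp_{m_1,n_1}\bp_{m_2,n_2}\cdots\bp_{m_\ell,n_\ell}. \]
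North steps record the multiplication part of the operator, and South steps record its skewing part. For one path without South steps we recover the conjecture of \cite{IPPV}, with the same statistics. When all the slopes agree, each object contributes a monomial. Two paths of different slopes may \emph{switch}, with weight $\pm(q-1)$, and we show that such signs cannot be avoided. We do not treat generators with $m\le 0$.

The proof writes the sum over paths as a trace over the affine Hecke algebra, and shows that this trace is multiplicative. The theorem of Qiu and Zhang then identifies the factors; we use it and do not reprove it. Several tools come from earlier work. The twisted nonsymmetric Hall--Littlewood polynomials, with their Pieri rule and Cauchy kernel, are those of Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}; we reprove what we need in a normalisation suited to real indices. Switches are the foldings of Ram's alcove walks \cite{Ram}. Lemma~\ref{lem:cyclic} is a Hecke algebra version of the comparison of closed walks in \cite{QZ}, and its proof uses Eulerian tours on a cylinder, as in \cite{LW2}. Trading South steps for North steps is an idea from \cite{GGG,IPP}.

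\section{Symmetric functions}

Let $\Lambda$ be the algebra of symmetric functions in $X$ over $\Q(q,t)$. Put $M\coloneqq(1-q)(1-t)$ and $[k]_q\coloneqq(1-q^k)/(1-q)$. We use plethystic notation. We set $\K\coloneqq\Q(q^{1/2})$ and extend scalars to $\K((t))$ when needed.

\begin{definition}
The \emph{symbol} of a linear operator $L$ on $\Lambda$ is
\[ \symb(L)\coloneqq\Omega^{-1}L(\Omega),\qquad \Omega\coloneqq\exp\Big(-\sum_{k\ge1}\frac{p_k[X]\,p_k[Y]}{k(1-q^k)(1-t^k)}\Big), \]
where $L$ acts on the alphabet $X$ only.
\end{definition}

The symbol is the normally ordered form of $L$: if $\symb(L)=\sum_j f_j[X]g_j[Y]$, then $L=\sum_j f_j\,(g_j[-MX])^\perp$. In particular it determines $L$, and setting $Y=0$ gives $L\cdot1$. We evaluate symbols at $X=x_1+\dots+x_N$ and $Y=y_1+\dots+y_N$, with $N$ arbitrary.

Let $\mathcal L_m\coloneqq\K[z_1^{\pm1},\dots,z_m^{\pm1}]$. Let $\langle f,g\rangle$ be the constant term in $z$ of $fgW$, where
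\[ W\coloneqq\prod_{\alpha<\beta}\frac{1-z_\beta/z_\alpha}{1-qz_\beta/z_\alpha} \]
is expanded in powers of the $z_\beta/z_\alpha$.

\begin{definition}
For $\phi\in\mathcal L_m[[t]]$ homogeneous in $z$, define the operator $\Op(\phi)$ by
\[ \Op(\phi)f\coloneqq\Big\langle \phi,\ \tau(f)\prod_{\alpha=1}^m\sum_{k\ge0}e_k[X]z_\alpha^k\Big\rangle, \]
where $\tau$ is the algebra map $p_k\mapsto p_k+(-1)^k(1-q^k)(1-t^k)\sum_\alpha z_\alpha^{-k}$.
\end{definition}

Applying $\tau$ to $\Omega$ multiplies it by $\prod_{\alpha,k}(1+y_k/z_\alpha)$. Hence
\begin{equation}\label{eq:symbol}
\symb(\Op(\phi))=\langle\phi,G\rangle,\qquad G\coloneqq\prod_{\alpha=1}^m\prod_{k=1}^N(1+x_kz_\alpha)(1+y_k/z_\alpha).
\end{equation}
Applying $\tau$ to $\sum_k e_k[X]u^k$ multiplies it by $\prod_\alpha\frac{(1-u/z_\alpha)(1-qtu/z_\alpha)}{(1-qu/z_\alpha)(1-tu/z_\alpha)}$. Hence, if $\phi_1$ is written in the first $m_1$ variables and $\phi_2$ in the following ones,
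\begin{equation}\label{eq:product}
\Op(\phi_1)\Op(\phi_2)=\Op\Big(\phi_1\phi_2\prod_{\alpha\le m_1<\beta}\frac{1-qtz_\beta/z_\alpha}{1-tz_\beta/z_\alpha}\Big).
\end{equation}

\begin{definition}
For $m>0$ and $n\in\Z$, let
\[ \be_{m,n}\coloneqq\Op\bigg(\prod_{\alpha=1}^m z_\alpha^{\lceil(\alpha-1)n/m\rceil-\lceil\alpha n/m\rceil}\cdot\frac{\prod_{\alpha+1<\beta}(1-qtz_\beta/z_\alpha)}{\prod_{\alpha<\beta}(1-tz_\beta/z_\alpha)}\bigg). \]
\end{definition}

Write $(m,n)=(da,db)$ with $d=\gcd(m,n)$. By a theorem of Negu\c{t} \cite{Neg}, in the form of \cite[Proposition~3.6.1]{BHMPS}, $\be_{m,n}$ is the operator by which the element $e_d[-MX^{a,b}]$ of the elliptic Hall algebra acts on $\Lambda$. In particular the operators $\be_{ka,kb}$, $k\ge1$, commute.

\begin{definition}
Let $\bp_{m,n}$ be the image of $\omega p_d=(-1)^{d-1}p_d$ under the algebra map $e_k\mapsto\be_{ka,kb}$. It is the operator by which $(\omega p_d)[-MX^{a,b}]$ acts.
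\end{definition}

For example, $\bp_{d,1\cdot d}\cdot1=\nabla\omega p_d$, and $\bp_{d,0}=\mathsf{id}-(1-q^d)(1-t^d)\Delta_{p_d}$ is a Macdonald eigenoperator. The elements with $m>0$ generate the right half $\mathcal E^+$ of the algebra, and their products in weakly increasing order of the slope $n/m$ span it \cite{BS}. By \eqref{eq:product} and the definitions, we can write
\begin{equation}\label{eq:shift}
\bp_{m,n}=\Op(\phi_{m,n})\qquad\text{with}\qquad\phi_{m,n+m}=\phi_{m,n}/(z_1\cdots z_m).
\end{equation}

\section{Combinatorial definitions}

\subsection{Rectangular paths}

We recall the definitions of \cite[Section~3]{IPPV}, measuring distances vertically. Let $m,n>0$. The set $\LRP(m,n)$ consists of the paths from $(0,0)$ to $(m,n)$ with unit North and East steps whose last step is East. Each North step $r$ has a positive integer label $w_r$, the labels increase strictly up each column, and $x^\pi\coloneqq\prod_r x_{w_r}$.

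The \emph{base diagonal} is the lowest line of slope $n/m$ meeting the path. The \emph{level} of a point is its vertical distance from this line. Let $\lambda(r)$ be the level at which $r$ starts, and order the North steps along the path.

\begin{definition}\label{def:old}
The \emph{area} of $\pi\in\LRP(m,n)$ is the number of whole cells between $\pi$ and its base diagonal in the $n$ rows of $\pi$.

We say that $r$ \emph{attacks} $r'$ if $(\lambda(r),r)<(\lambda(r'),r')<(\lambda(r)+1,r)$ lexicographically. Let $\tdinv(\pi)$ count the attacks with $w_r<w_{r'}$.

For an East step $e$ and a later North step $r$, let $A$ and $L$ be the numbers of East and North steps strictly between them. Counting such pairs $(e,r)$, put
\[ \cdinv(\pi)\coloneqq\#\{Lm<An,\ (A+1)n\le(L+1)m\}-\#\{An\le Lm,\ (L+1)m<(A+1)n\}. \]
Finally, $\dinv(\pi)$ is $\tdinv(\pi)+\cdinv(\pi)$ plus the number of North steps that start at a lower level than the origin.
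\end{definition}

\subsection{Configurations}

Fix pairs $(m_i,n_i)=(d_ia_i,d_ib_i)$ for $1\le i\le\ell$, with $m_i>0$, $n_i\in\Z$ and $d_i=\gcd(m_i,n_i)$. Let $m\coloneqq m_1+\dots+m_\ell$, and split $\{1,\dots,m\}$ into consecutive intervals $I_1,\dots,I_\ell$ of sizes $m_1,\dots,m_\ell$.

We call the elements of these intervals \emph{walkers}. Each of them will trace one column of a path. For $\alpha\in I_i$, let $s_\alpha\coloneqq n_i/m_i$ be its \emph{speed}, and let $\alpha^+$ be its successor in the cyclic order of $I_i$.

To break ties, fix real numbers $0<\epsilon_1<\dots<\epsilon_m<1/(m_1\cdots m_\ell)$ such that $1,\epsilon_1,\dots,\epsilon_m$ are linearly independent over $\Q$.

\begin{definition}
Choose a \emph{level} $v_\alpha\in\frac1{a_i}\Z$ for each $\alpha\in I_i$, and place $\alpha$ at \emph{height} $v_\alpha+\epsilon_\alpha$. An \emph{evolution} consists of two phases.
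\begin{itemize}
\item[(V)] There are $2N$ rounds. For $1\le k\le N$, in round $k$ any set of walkers moves up by $1$, each taking a North step labelled $k$. In round $N+k$ any set of walkers moves down by $1$, each taking a South step labelled $k$.
\item[(H)] During one unit of time, each walker $\alpha$ descends at constant speed $s_\alpha$; this is its East step. Whenever the height of $\alpha$ exceeds that of a walker $\beta>\alpha$ by a positive integer, the two may exchange their heights, keeping their speeds. We call this a \emph{switch}.
\end{itemize}
A \emph{configuration} is an evolution in which all $v_\alpha\ge0$ and each walker $\alpha$ ends at height $v_{\alpha^+}+\epsilon_\alpha$.
\end{definition}

By the choice of $\epsilon$, two opportunities to switch never occur at the same time, and walkers of equal speed never switch. If there are no switches, the walkers of $I_i$ trace the successive columns of a path with North, South and East steps. This path has displacement $(m_i,n_i)$, ends with an East step, and starts each column weakly above a fixed line of slope $n_i/m_i$.

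\begin{definition}\label{def:new}
The \emph{area} of an evolution $\pi$ is $\sum_\alpha\lfloor v_\alpha\rfloor$. Its \emph{dinv} is the sum of the following contributions:
\begin{itemize}
\item $1$ for each round and each pair $\alpha<\beta$ such that $\beta$ is below $\alpha$ before the round and above $\alpha$ after it;
\item for each switch of $\alpha<\beta$, the number of walkers $\gamma$ with $\alpha<\gamma<\beta$ whose height at that time is between those of $\alpha$ and $\beta$.
\end{itemize}
Let $\sw^+(\pi)$ and $\sw^-(\pi)$ count the switches of $\alpha<\beta$ with $s_\alpha<s_\beta$ and with $s_\alpha>s_\beta$, respectively. Let $x^\pi$ record the labels of the North steps and $y^\pi$ those of the South steps. Put
\[ \wt(\pi)\coloneqq(q-1)^{\sw^+(\pi)}(1-q)^{\sw^-(\pi)}q^{\dinv(\pi)}x^\pi y^\pi. \]
\end{definition}

For a single path these are the usual statistics. The description of dinv by overtaking rephrases the triples of \cite{BHMPS,QZ}; we include the comparison to fix the conventions.

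\begin{proposition}\label{prop:compare}
Let $\ell=1$ and $(m_1,n_1)=(m,n)$ with $n>0$. The configurations without South steps and with $\min_\alpha v_\alpha=0$ are in bijection with the elements of $\LRP(m,n)$ whose labels are at most $N$. The bijection preserves $\area$, $\dinv$ and $x^\pi$.
\end{proposition}

\begin{proof}
Let $v_\alpha$ be the level at which the path enters its $\alpha$-th column, and let walker $\alpha$ take the North steps of that column. This is the bijection. Extend the path periodically. Both areas count the cells between it and the base diagonal, up to translation by $(m,n)$, one by rows and the other by columns.

Fix a North step $r$, and let $J\coloneqq(\lambda(r),\lambda(r)+1]$. Let $P$ be a lattice point of the path in an earlier column, with level in $J$. Let $w^-$ be the label of the North step ending at $P$, or $0$ if there is none. Let $w^+$ be the label of the North step starting at $P$, or $\infty$ if there is none. A walker resting at $P$ is overtaken by $r$ exactly when $w^-<w_r<w^+$. The indicator of this event is
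\[ [w^-<w_r]+[w_r<w^+]-1. \]
Sum over all $r$ and $P$. The terms in which $w^\pm$ is an actual label add up to $\tdinv(\pi)$.

For fixed $r$, what remains is the number of earlier East steps starting in $J$, minus the number of earlier North steps ending in $J$. The latter are the steps from a level $\le\lambda(r)$ to a level $>\lambda(r)$. Since the path reaches level $\lambda(r)$ at the start of $r$, their number is the number of earlier East steps crossing in the opposite direction, minus $[\lambda(r)<v_1]$. Write $e'>e''$ for the levels of the endpoints of an East step $e$ before $r$. The remainder is then
\[ \#\{e\mid \lambda(r)<e'',\ e'\le\lambda(r)+1\}-\#\{e\mid e''\le\lambda(r),\ \lambda(r)+1<e'\}+[\lambda(r)<v_1]. \]
We have $e'=e''+n/m$ and $\lambda(r)=e''+L-An/m$. So the sum over $r$ gives the other two terms of Definition~\ref{def:old}.
\end{proof}

\section{The formula}

We first state the rectangular paths theorem, which is \cite[Conjecture~4.2]{IPPV} with its sign corrected.

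\begin{theorem}[{\cite[Theorem~1.2]{QZ}}; {\cite[Theorem~6.1]{IPPV}} for $d=1$]\label{thm:QZ}
For $m,n>0$ and $d=\gcd(m,n)$,
\[ \frac{[m]_q}{[d]_q}\,\bp_{m,n}\cdot1=\sum_{\pi\in\LRP(m,n)}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi. \]
\end{theorem}

Our main result extends it as follows.

\begin{theorem}\label{thm:main}
For any $m_1,\dots,m_\ell>0$ and $n_1,\dots,n_\ell\in\Z$, with $d_i=\gcd(m_i,n_i)$,
\[ \prod_{i=1}^\ell\frac{[m_i]_q}{[d_i]_q\,(1-t^{d_i})}\cdot\symb\big(\bp_{m_1,n_1}\cdots\bp_{m_\ell,n_\ell}\big)=\sum_\pi(q-1)^{\sw^+(\pi)}(1-q)^{\sw^-(\pi)}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi y^\pi, \]
where the sum is over all configurations.
\end{theorem}

In particular the sum does not depend on $\epsilon$. Since there are no switches when the slopes agree, we obtain a positive formula for every power sum $p_\lambda$.

\begin{corollary}
Let $a>0$ and $b\in\Z$ be coprime, let $\lambda$ be a partition, and take $(m_i,n_i)=(\lambda_ia,\lambda_ib)$. Then
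\[ \prod_{i}\frac{[\lambda_ia]_q}{[\lambda_i]_q\,(1-t^{\lambda_i})}\cdot\symb\big((\omega p_\lambda)[-MX^{a,b}]\big)=\sum_\pi q^{\dinv(\pi)}t^{\area(\pi)}x^\pi y^\pi. \]
\end{corollary}

For $a=b=1$ and $Y=0$ this expresses $\nabla\omega p_\lambda$ through tuples of square paths. For $b=0$ it gives the normally ordered form of all products of the Macdonald operators $\bp_{d,0}$. For $\lambda=(1^k)$, $b>0$ and $Y=0$ it computes the function studied in \cite{Wil,KO1}.

If the slopes increase weakly, then $\sw^-=0$. This gives a weaker positivity, valid on a spanning set of $\mathcal E^+$.

\begin{corollary}
If $n_1/m_1\le\dots\le n_\ell/m_\ell$, then each coefficient of the left hand side of Theorem~\ref{thm:main}, as a series in $x$, $y$ and $t$, is a polynomial in $q-1$ with nonnegative integer coefficients.
\end{corollary}

\begin{example}
Take the pairs $(1,0)$ and $(1,1)$. We have $\bp_{1,0}\bp_{1,1}\cdot1=(q+t-qt)e_1$, and we check the coefficient of $x_1$. If walker $2$ takes the North step, there is no switch and the levels are arbitrary; the dinv is $1$ when $v_1=v_2+1$ and $0$ otherwise. If walker $1$ takes it, we need $v_1=v_2$ and one switch. The total is
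\[ \frac1{(1-t)^2}+\frac{(q-1)t}{1-t^2}+\frac{q-1}{1-t^2}=\frac{q+t-qt}{(1-t)^2}. \]
\end{example}

\begin{example}
The coefficient of $x_1^2x_2^2$ in $\bp_{1,1}\bp_{1,3}\cdot1=\bp_{1,1}e_3$ is $-M$. The corresponding coefficient in Theorem~\ref{thm:main} is $(q-1)/(1-t)$. So, for different slopes, the left hand side is in general not a sum of monomials over any set of objects.
\end{example}

\section{The switching process}

In this section we realise evolutions as multiplication by Laurent polynomials in a suitable basis of $\mathcal L_m$. Let $\sigma_k$ exchange the positions $k$ and $k+1$. The Demazure--Lusztig operators
\[ T_kf\coloneqq q^{1/2}f+q^{-1/2}\,\frac{z_k-qz_{k+1}}{z_k-z_{k+1}}\,(\sigma_kf-f) \]
satisfy the braid relations, so $T_w$ is defined for $w\in\mathfrak S_m$. They generate a representation of the Hecke algebra $\Hk_m$ and commute with $\sigma_k$-invariant functions. They also satisfy
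\begin{equation}\label{eq:hecke}
T_k-T_k^{-1}=q^{1/2}-q^{-1/2},\qquad T_kz_{k+1}T_k=z_k.
\end{equation}

For $\mu\in\Z^m$, let $\mu^\uparrow$ be its weakly increasing rearrangement. Put $E_\mu\coloneqq T_wz^{\mu^\uparrow}$, where $w$ is the shortest permutation with $w\mu^\uparrow=\mu$. These are the nonsymmetric Hall--Littlewood polynomials, up to scalars and the order of the variables. They are triangular with respect to the monomials, so they form a basis of $\mathcal L_m$ (see \cite[Section~4.3]{BHMPS}). By construction,
\begin{equation}\label{eq:Emu}
T_kE_\mu=E_{\sigma_k\mu}\ \text{ if }\mu_k<\mu_{k+1},\qquad T_kE_\mu=q^{1/2}E_\mu\ \text{ if }\mu_k=\mu_{k+1}.
\end{equation}

\begin{definition}
Call $h\in\R^m$ \emph{generic} if its fractional parts $\{h_\alpha\}$ are distinct. In this case let $w$ be the permutation such that $wh$ has increasing fractional parts, and put $E_h\coloneqq T_w^{-1}E_{\lfloor wh\rfloor}$.
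\end{definition}

Thus $E_h$ depends only on $\lfloor h\rfloor$ and on the order of the fractional parts. For fixed $h$, the $E_{h'}$ with $h'\in h+\Z^m$ form a basis.

Let $s=(s_1,\dots,s_m)$, and suppose that $h$ and $h-s$ are generic. For $h'\in h-s+\Z^m$ we define
\[ (h'\mid h)\coloneqq\text{the coefficient of }E_{h'}\text{ in }G\,z^{\lfloor h-s\rfloor-\lfloor h\rfloor}E_h. \]

\begin{lemma}\label{lem:basic}
Let $h$ be generic.
\begin{itemize}
\item[(a)] If $h_1<\dots<h_m$, then $E_h=z^{\lfloor h\rfloor}$.
\item[(b)] $E_{\sigma_kh}=T_k^{\eta}E_h$, where $\eta=1$ if $\{h_k\}>\{h_{k+1}\}$ and $\eta=-1$ otherwise.
\item[(c)] For $c\in\R$ we have $E_{h-c}=z^{\lfloor h-c\rfloor-\lfloor h\rfloor}E_h$, where $c$ is subtracted from every entry.
\item[(d)] $(wh'\mid wh)=(h'\mid h)$ for every permutation $w$ that preserves each $I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the permutation that sorts the fractional parts keeps entries with equal floor in order. So it is the shortest permutation taking $\lfloor h\rfloor$ to $\lfloor wh\rfloor$, and (a) follows. In (b), when $\eta=1$ the sorting permutations of $h$ and $\sigma_kh$ satisfy $w=w'\sigma_k$ and $T_w=T_{w'}T_k$. The case $\eta=-1$ follows by exchanging $h$ and $\sigma_kh$.

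Now let $c$ be a vector with $c_k=c_{k+1}$ and $h-c$ generic. Let $\delta=\lfloor h-c\rfloor-\lfloor h\rfloor$, and let $\eta'$ be the sign in (b) for $h-c$. Either $\eta'=\eta$ and $\delta_k=\delta_{k+1}$, or $\eta'=-\eta$ and $\delta_k-\delta_{k+1}=\eta$. In both cases \eqref{eq:hecke} gives $z^{\sigma_k\delta}T_k^\eta=T_k^{\eta'}z^\delta$, and so
\[ z^{\sigma_k\delta}E_{\sigma_kh}=T_k^{\eta'}z^\delta E_h. \]
This reduces (c) to the case of increasing $h$, where it follows from (a). With $c=s$ it proves (d), because $G$ commutes with $T_k$.
\end{proof}

Let $\cross(h,h')$ be the number of pairs of positions whose entries are ordered differently in $h$ and in $h'$. Let $1_J$ be the indicator vector of a set $J$.

\begin{lemma}\label{lem:pieri}
For generic $h$, and for either choice of sign,
\[ e_j(z_1^{\pm1},\dots,z_m^{\pm1})\,E_h=\sum_{|J|=j}q^{\cross(h,h\pm1_J)/2}E_{h\pm1_J}. \]
\end{lemma}

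\begin{proof}
Since $e_j(z^{-1})=e_{m-j}(z)/(z_1\cdots z_m)$, Lemma~\ref{lem:basic}(c) reduces the minus sign to the plus sign. By Lemma~\ref{lem:basic}(b) we may assume that the fractional parts increase. Then $E_h=E_\mu$ with $\mu=\lfloor h\rfloor$. Moreover $c(\mu,J)\coloneqq\cross(h,h+1_J)$ counts the pairs $\alpha\in J$, $\beta\notin J$ such that either $\mu_\beta=\mu_\alpha$ and $\beta>\alpha$, or $\mu_\beta=\mu_\alpha+1$ and $\beta<\alpha$.

Suppose that $\mu$ is weakly increasing. Then $c(\mu,J)$ is the number of inversions of $\mu+1_J$, and the two entries of each inversion differ by $1$. Since $T_kz_{k+1}=q^{-1/2}z_k$, we get $E_{\mu+1_J}=q^{-c(\mu,J)/2}z^{\mu+1_J}$. This proves the formula for $\mu$.

Now assume the formula for some $\mu$ with $\mu_k<\mu_{k+1}$, and apply $T_k$. If $\mu+1_J$ has equal entries in positions $k$ and $k+1$, then $c(\sigma_k\mu,\sigma_kJ)=c(\mu,J)+1$. Otherwise these entries increase, and $c(\sigma_k\mu,\sigma_kJ)=c(\mu,J)$. By \eqref{eq:Emu} we obtain the formula for $\sigma_k\mu$.
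\end{proof}

\begin{lemma}\label{lem:wall}
Suppose that no entry of $h$ is an integer, and that $\alpha<\beta$ is the only pair with $h_\alpha-h_\beta\in\Z$. Let $h^+$ and $h^-$ be obtained by slightly increasing and decreasing $h_\alpha$. Let $g$ be $h$ with these two entries exchanged. Then
\[ E_{h^-}=\begin{cases}E_{h^+}&\text{if }h_\alpha<h_\beta,\\ q^{1/2}E_{h^+}&\text{if }h_\alpha=h_\beta,\\ E_{h^+}+(q^{1/2}-q^{-1/2})E_{g^+}&\text{if }h_\alpha>h_\beta,\end{cases} \]
and in the last case $E_{g^+}=E_{g^-}$.
\end{lemma}

\begin{proof}
We can sort the fractional parts by adjacent transpositions that never exchange the two special entries. By Lemma~\ref{lem:basic}(b), each of them applies the same operator to all the terms. So we may assume that the fractional parts of $h$ increase weakly and that $\beta=\alpha+1$. With $\mu=\lfloor h\rfloor$, we then have
\[ E_{h^-}=E_\mu,\qquad E_{h^+}=T_\alpha^{-1}E_{\sigma_\alpha\mu},\qquad E_{g^-}=E_{\sigma_\alpha\mu}. \]
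The three cases follow from \eqref{eq:hecke} and \eqref{eq:Emu}. The last assertion is the first case applied to $g$.
\end{proof}

Write $\inv(h)\coloneqq\#\{\alpha<\beta\mid h_\alpha>h_\beta\}$.

\begin{theorem}\label{thm:process}
Let $h=v+\epsilon$ be a vector of initial heights. The sum of $\wt(\pi)$ over the evolutions from $h$ to $h'$ equals $q^{(\inv(h)-\inv(h'))/2}\,(h'\mid h)$.
\end{theorem}

\begin{proof}
We compute in the rescaled basis $q^{\inv(h)/2}E_h$. In this basis the right hand side is a matrix coefficient of multiplication by $Gz^{\lfloor h-s\rfloor-\lfloor h\rfloor}$.

The polynomial $G$ is the product of the $2N$ factors $\sum_jx_k^je_j(z)$ and $\sum_jy_k^je_j(z^{-1})$. By Lemma~\ref{lem:pieri}, each factor performs one round of (V). In the rescaled basis, a crossing that creates an inversion has weight $1$, and one that destroys an inversion has weight $q$. This is the first part of dinv.

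For (H), move along $h-\theta s$ for $0\le\theta\le1$, and expand the running product in the basis indexed by $h-\theta s+\Z^m$. This basis changes at two kinds of times, and no two changes coincide.

When a height $h_\alpha$ passes through an integer, all the basis elements are multiplied by $z_\alpha^{\mp1}$, by Lemma~\ref{lem:basic}(c) with $c$ small. These factors multiply to $z^{\lfloor h-s\rfloor-\lfloor h\rfloor}$.

When $h_\alpha-h_\beta$ passes through an integer, with $\alpha<\beta$, we apply Lemma~\ref{lem:wall}. We pass from $h^-$ to $h^+$ if $s_\alpha<s_\beta$, and from $h^+$ to $h^-$ otherwise. The term without an exchange has coefficient $1$ in the rescaled basis, in all three cases. The term with an exchange occurs exactly when a switch is allowed. If $k$ is the contribution of this switch to dinv, the exchange lowers $\inv$ by $2k+1$. Its coefficient in the rescaled basis is therefore
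\[ \pm(q^{1/2}-q^{-1/2})\,q^{k+1/2}=\pm(q-1)q^k, \]
with the plus sign exactly when $s_\alpha<s_\beta$. This agrees with Definition~\ref{def:new}.
\end{proof}

\section{Proof of the formula}

For a multiset $A$ of $d$ numbers, let $V_A$ be the $\Hk_d$-module whose basis consists of the rearrangements $u$ of $A$, with the action given as in \eqref{eq:Emu}. Let $cu\coloneqq(u_2,\dots,u_d,u_1)$. For $\varphi\in\operatorname{End}_{\Hk_d}(V_A)$ and $r\in A$, put
\[ \psi_r(\varphi)\coloneqq\sum_{u\,:\,u_1=r}\big(\text{coefficient of }cu\text{ in }\varphi(u)\big). \]
Lemma~\ref{lem:cyclic} below provides an element $\xi_d\in\Hk_d$ that computes all these sums.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be the right hand side of the theorem. We write $\Sigma$ as a trace, then as the symbol of a product, and finally we identify the factors.

Cut each $I_i$ into $a_i$ consecutive \emph{blocks} of size $d_i$, numbered by $\rho=0,\dots,a_i-1$. Call $u\in\Q^m$ \emph{sorted} if its entries in block $(i,\rho)$ lie in $\rho/a_i+\Z$. The polynomials $E[u]\coloneqq E_{u+\epsilon}$, for $u$ sorted, form a basis of $\mathcal L_m$.

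The vector $\delta\coloneqq\lfloor u-s\rfloor-\lfloor u\rfloor$ does not depend on the sorted vector $u$, and it is constant on blocks. Let $w$ move each block $(i,\rho)$ to the position of block $(i,\rho-b_i\bmod a_i)$, preserving its internal order. Let $\xi$ be the product over $i$ of $\xi_{d_i}$ acting on block $(i,0)$, and set $B\coloneqq T_wz^\delta\xi$.

\textbf{Claim 1:} We have
\[ \Sigma=\prod_iq^{(1-m_i)/2}[m_i]_q\cdot\sum_{u\ge0\text{ sorted}}t^{\sum_\alpha\lfloor u_\alpha\rfloor}\big(\text{coefficient of }E[u]\text{ in }GB\,E[u]\big). \]

Inside a block, the fractional parts of $u+\epsilon$ are consecutive in the order of all the fractional parts. So Lemmas~\ref{lem:basic}(b) and~\ref{lem:wall} show that the $T_k$ inside a block act on the $E[u]$ as in \eqref{eq:Emu}. Let $\mathbf A=(A_{i,\rho})$ prescribe the multiset of entries in each block. The corresponding $E[u]$ span a module $V_{\mathbf A}\cong\bigotimes_{i,\rho}V_{A_{i,\rho}}$, and $\mathcal L_m=\bigoplus_{\mathbf A}V_{\mathbf A}$.

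Let $U\coloneqq GT_wz^\delta$, and let $U_{\mathbf A}$ be its component from $V_{\mathbf A}$ to itself. The operator $U$ intertwines the Hecke algebra of block $(i,\rho)$ with that of block $(i,\rho-b_i)$. Hence $U_{\mathbf A}$ is a linear combination, with coefficients in $\K[x,y]$, of tensor products of $\Hk_{d_i}$-linear maps
\[ \varphi_{i,\rho}\colon V_{A_{i,\rho}}\to V_{A_{i,\rho-b_i}}. \]

Now consider the levels $v$ of a configuration, and let $v^+\coloneqq(v_{\alpha^+})_\alpha$. We have $v_{\alpha^+}\equiv v_\alpha-s_\alpha$ modulo $1$. So each class of $\frac1{a_i}\Z/\Z$ occurs $d_i$ times in $I_i$, and $v$ determines a family $\mathbf A$. By Theorem~\ref{thm:process}, the configurations with levels $v$ have total weight
\begin{equation}\label{eq:levels}
q^{(\inv(v)-\inv(v^+))/2}\,(v^++\epsilon\mid v+\epsilon).
\end{equation}

By Lemma~\ref{lem:basic}(d) we may sort the walkers of each $I_i$ by class, keeping the order inside each class. This keeps walkers with congruent initial or final levels in the same order, so we may then restore $\epsilon$ to its original order. By Lemma~\ref{lem:basic}(b), $T_w$ sorts the final heights in the same way. Therefore $(v^++\epsilon\mid v+\epsilon)$ is the matrix coefficient of $U_{\mathbf A}$ that takes the sorted form of $v$ to the sorted form of $v^+$.

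We sum \eqref{eq:levels} over all $v$ that give a fixed $\mathbf A$. By linearity we may replace $U_{\mathbf A}$ with one tensor product of maps $\varphi_{i,\rho}$. Pairs of walkers from different intervals contribute equally to $\inv(v)$ and $\inv(v^+)$, so the sum factors over $i$.

Fix $i$, and fix the level $r$ of the first walker of $I_i$. Let $\nu_<$, $\nu$ and $\nu_>$ count the levels in $I_i$ that are smaller than, equal to, and larger than $r$. The power of $q$ in \eqref{eq:levels} contributes $q^{(\nu_<-\nu_>)/2}$.

For $1\le j\le a_i$, let $u^{(j)}$ be the word of levels of the walkers in positions $j,j+a_i,j+2a_i,\dots$ of $I_i$. These walkers end at the levels $u^{(j+1)}$ if $j<a_i$, and at the levels $cu^{(1)}$ if $j=a_i$. Summing over the words therefore gives $\psi_r(\varphi)$, where $\varphi$ is the composite of the $a_i$ maps $\varphi_{i,\rho}$, starting from the class of $r$. By Lemma~\ref{lem:cyclic},
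\[ \psi_r(\varphi)=q^{(1-\nu)/2}[\nu]_q\tr(\xi_{d_i}\varphi). \]
The trace does not depend on the starting class, because all the maps are $\Hk_{d_i}$-linear. Since $\nu_<+\nu+\nu_>=m_i$, summing the scalar factors over $r$ gives
\[ \sum_rq^{(\nu_<-\nu_>+1-\nu)/2}[\nu]_q=q^{(1-m_i)/2}\sum_rq^{\nu_<}[\nu]_q=q^{(1-m_i)/2}[m_i]_q. \]
The product over $i$ of the traces is $\tr(U_{\mathbf A}\xi)$. The area depends only on $\mathbf A$, so summing over $\mathbf A$ proves the claim.

\textbf{Claim 2:} There are operators $\mathbf P_{m_i,n_i}$, each depending only on its index, such that $\Sigma=\symb(\mathbf P_{m_1,n_1}\cdots\mathbf P_{m_\ell,n_\ell})$.

Let $\Phi(B)$ be obtained by applying $B$ to the variables $z$ of the kernel
\[ K(z,\zeta)\coloneqq\frac{\prod_{\alpha<\beta}(1-qtz_\beta/\zeta_\alpha)}{\prod_{\alpha\le\beta}(1-tz_\beta/\zeta_\alpha)} \]
and then setting $\zeta=z$. Expand $K=\sum_uE[u](z)K_u(\zeta)$, which is a finite sum in each degree in $t$. Then
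\[ \langle\Phi(B),G\rangle=\sum_u\langle K_u,\ GB\,E[u]\rangle. \]
By Lemma~\ref{lem:kernel} below, $\langle K_u,f\rangle$ is $t^{\sum\lfloor u_\alpha\rfloor}$ times the coefficient of $E[u]$ in $f$ if $u\ge0$, and it is zero otherwise. So the sum in Claim~1 is $\langle\Phi(B),G\rangle$, which is $\symb(\Op(\Phi(B)))$ by \eqref{eq:symbol}.

We have $B=B_1\cdots B_\ell$, where $B_i$ acts on the variables of $I_i$ and depends only on $(m_i,n_i)$. The kernel $K$ is the product of the kernels of the intervals and of the factors $(1-qtz_\beta/\zeta_\alpha)/(1-tz_\beta/\zeta_\alpha)$ with $\alpha<\beta$ in different intervals. The product of these last factors is symmetric in the $z$ variables of each interval, so it commutes with $B$. By \eqref{eq:product},
\[ \Op(\Phi(B))=\Op(\Phi(B_1))\cdots\Op(\Phi(B_\ell)). \]
The claim holds with $\mathbf P_{m_i,n_i}\coloneqq q^{(1-m_i)/2}[m_i]_q\,\Op(\Phi(B_i))$.

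\textbf{Claim 3:} $\displaystyle\mathbf P_{m,n}=\frac{[m]_q}{[d]_q\,(1-t^d)}\,\bp_{m,n}$, where $(m,n)=(da,db)$ and $d=\gcd(m,n)$.

Apply Claim~2 with $\ell=1$, and take $N$ so large that $n+Nm>0$. There are no switches. Raising all the levels by $1/a$ preserves dinv and increases the area by $d$. Hence $(1-t^d)\symb(\mathbf P_{m,n})$ is the sum over the configurations with $\min v_\alpha=0$.

For each $k$, replace round $N+k$ with the round in which the walkers that did \emph{not} move take a North step labelled $N+k$, and the others rest. This raises all the heights by $1$, so it changes no comparison. The result is a configuration for $(m,n+Nm)$ with the same levels, labels at most $2N$, and no South steps. By Proposition~\ref{prop:compare} and Theorem~\ref{thm:QZ}, the sum equals
\[ \frac{[m]_q}{[d]_q}\,(y_1\cdots y_N)^m\,(\bp_{m,n+Nm}\cdot1)\big[x_1+\dots+x_N+y_1^{-1}+\dots+y_N^{-1}\big]. \]
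We have $1+y_k/z_\alpha=(y_k/z_\alpha)(1+z_\alpha/y_k)$. So, by \eqref{eq:symbol} and \eqref{eq:shift}, this expression is $\frac{[m]_q}{[d]_q}\symb(\bp_{m,n})$. This holds for all large $N$, and the symbol determines the operator, so the claim follows.

Claims 2 and 3 together give the theorem.
\end{proof}

It remains to prove the two lemmas.

\begin{lemma}\label{lem:cyclic}
For each $d\ge1$ there is $\xi_d\in\Hk_d$ with the following property. For every multiset $A$ of size $d$, every $\varphi\in\operatorname{End}_{\Hk_d}(V_A)$, and every $r\in A$ of multiplicity $\nu$,
\[ \psi_r(\varphi)=q^{(1-\nu)/2}[\nu]_q\,\tr(\xi_d\varphi). \]
\end{lemma}

\begin{proof}
Put $\hat u\coloneqq q^{\inv(u)/2}u$, and define $\hat\psi_r$ like $\psi_r$, but in this basis. If $A$ has $\nu_<$ elements smaller than $r$ and $\nu_>$ larger ones, then $\hat\psi_r=q^{(\nu_<-\nu_>)/2}\psi_r$.

First let $A=\{1,\dots,d\}$, so that $V\coloneqq V_A$ is the regular module. Its endomorphism algebra is a second copy of the Hecke algebra, acting on the letters. It is generated by the operators
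\[ C_j\hat u=q^{\chi}(\hat u+\hat u'),\qquad 1\le j<d, \]
where $u'$ is $u$ with the letters $j$ and $j+1$ exchanged, and $\chi$ is $1$ if $j+1$ precedes $j$ in $u$ and $0$ otherwise.

Let $\varphi=C_{j_p}\cdots C_{j_1}$. Draw $d$ directed wires around a cylinder, numbered from the bottom, with a base vertex $o_j$ on wire $j$. After the base vertices, pinch the wires $j_k$ and $j_k+1$ into a single vertex, for $k=1,\dots,p$ in turn. Read the $d$ positions of a word as $d$ successive laps around the cylinder. Then $\hat\psi_r(\varphi)$ counts the Eulerian tours that start at $o_r$, with weight $q$ for each pinched vertex that is first entered along its upper wire.

All in-degrees are at most $2$, and $o_r$ has in-degree $1$. So the BEST bijection \cite[Section~5.6]{Sta}, which records the first entry into each vertex, identifies these tours with the spanning trees directed away from $o_r$. Give weight $q^j$ to every edge on wire $j$. The weight of the tree is that of the tour multiplied by $\prod_kq^{j_k}\prod_{j\ne r}q^j$.

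At each vertex the incoming and outgoing weights have the same sum. Hence all the row and column sums of the Laplacian vanish, and by the matrix-tree theorem the weighted number of trees does not depend on the root. So $\hat\psi_r(\varphi)$ is proportional to $q^r$. Since $\hat\psi_r=q^{r-(d+1)/2}\psi_r$, the functional $\psi\coloneqq\psi_r$ does not depend on $r$.

If $r\notin\{j,j+1\}$, moving an initial letter $r$ to the end of a word commutes with $C_j$. Thus $\psi(C_j\varphi)=\psi(\varphi C_j)$ when $d\ge3$. For $d\le2$ the endomorphism algebra is commutative. So $\psi$ is a trace in all cases. Since $\Hk_d$ is split semisimple over $\K$, there is a central $\xi_d\in\Hk_d$ with $\psi(\varphi)=\tr(\xi_d\varphi)$ for all $\varphi\in\operatorname{End}_{\Hk_d}(V)$.

Now let $A$ be arbitrary. Send $\hat u\in V_A$ to $\sum\hat w\in V$, where $w$ runs over the permutations such that $u_k<u_l$ implies $w_k<w_l$. By \eqref{eq:Emu} this is an embedding of $\Hk_d$-modules. It commutes with $\hat u\mapsto\widehat{cu}$. It also takes the words starting with $r$ to sums of words starting with one of $\nu_<+1,\dots,\nu_<+\nu$, and the other words to sums of words that start otherwise. Extend $\varphi$ by zero on a complementary submodule, obtaining $\tilde\varphi$. Then
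\[ \hat\psi_r(\varphi)=\sum_{j=\nu_<+1}^{\nu_<+\nu}\hat\psi_j(\tilde\varphi)=q^{\nu_<+(1-d)/2}[\nu]_q\tr(\xi_d\varphi). \]
Dividing by $q^{(\nu_<-\nu_>)/2}$ gives the statement.
\end{proof}

The last lemma is a form of the Cauchy identity \cite[Theorem~5.1.1]{BHMPS}.

\begin{lemma}\label{lem:kernel}
Let $(\Pi f)(z)\coloneqq\langle K(z,\zeta),f(\zeta)\rangle$, where the pairing is taken in $\zeta$. For generic $h$, we have $\Pi E_h=t^{\sum\lfloor h_\alpha\rfloor}E_h$ if all $h_\alpha\ge0$, and $\Pi E_h=0$ otherwise.
\end{lemma}

\begin{proof}
We first show that $\Pi$ commutes with $T_k$. Let $W_k$ be $W$ without its factor $(k,k+1)$, so that $W_k$ is $\sigma_k$-invariant. Then $\langle(T_k-q^{1/2})f,g\rangle$ is $q^{-1/2}$ times the constant term of $(\sigma_kf-f)\,g\,W_k$. This is symmetric in $f$ and $g$, so $T_k$ is self-adjoint.

Next, $K$ is the product of $\kappa\coloneqq(1-qtz_{k+1}/\zeta_k)(1-tz_k/\zeta_{k+1})$ and a series that is $\sigma_k$-invariant in $z$ and in $\zeta$ separately. Whether $T_k$ acts on $z$ or on $\zeta$, a direct computation gives
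\[ (T_k-q^{1/2})\kappa=q^{-1/2}\,t\,\frac{(z_k-qz_{k+1})(\zeta_k-q\zeta_{k+1})}{\zeta_k\zeta_{k+1}}. \]
So the two actions of $T_k$ on $K$ agree, and $\Pi T_k=T_k\Pi$.

By Lemma~\ref{lem:basic}(a) and (b), it now suffices to treat $E_h=z^\mu$ with $\mu$ weakly increasing. The variable $\zeta_1$ occurs in $K(z,\zeta)W(\zeta)$ only with nonpositive exponents. So $\Pi z^\mu=0$ if $\mu_1<0$.

If $\mu\ge0$, negative powers of $\zeta_m$ come only from $1/(1-tz_m/\zeta_m)$. Taking the constant term in $\zeta_m$ therefore substitutes $\zeta_m=tz_m$ in the other factors. After this substitution, the factors $(\alpha,m)$ of $W$ cancel those of $K$. By induction on $m$ we get $\Pi z^\mu=t^{\sum\mu_\alpha}z^\mu$.
\end{proof}

Both lemmas are now established, and with them Theorem~\ref{thm:main}.

\end{document}
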